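\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dem}{\mathsf{dem}}
\newcommand{\LP}{\mathsf{LP}}

\title{Quasiultrametric embeddings by rounding distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\'emoli, Sidiropoulos and Sridhar proved that the shortest-path quasimetric of
an $n$-vertex directed graph of treewidth $t$ can be randomly embedded into
quasiultrametric spaces with distortion $O(t\log^2 n)$. We give a short, direct
proof, which yields distortion $16(t+1)\log_2 n$.

The distances to and from separator vertices are rounded at random to powers of
two. Each edge is weighted by the jumps of the rounded distances across it, and
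the quasiultrametric is the bottleneck distance for these weights. The proof
builds no random partitions and has no sum over distance scales. The
polynomial-time algorithm, the random quasipartitions and the applications to
directed cut problems follow in a few lines each.
\end{abstract}

\section{Introduction}

Random embeddings into ultrametrics reduce many problems on undirected graphs to
problems on trees \cite{Bartal,FRT}. M\'emoli, Sidiropoulos and Sridhar
\cite{MSS} developed a version of this method for directed graphs, where
distances are not symmetric. A \emph{quasimetric} on a set $V$ is a function
$d:V\times V\to[0,\infty]$ such that, for all $u,v,y\in V$,
\begin{description}
\item{(C1)} $d(u,v)=0$ exactly when $u=v$;
\item{(C2)} $d(u,v)\le d(u,y)+d(y,v)$.
\end{description}
It is a \emph{quasiultrametric} if moreover
\begin{description}
\item{(C2*)} $d(u,v)\le\max\{d(u,y),d(y,v)\}$.
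\end{description}

Throughout, $G=(V,E)$ is a directed graph with $n\ge2$ vertices and edge lengths
$\ell$, and $d$ is its shortest-path distance, with $d(u,v)=\infty$ if $v$ is
unreachable from $u$. Paths are directed, while treewidth and connected
components refer to the underlying undirected graph. We write $\log$ for
$\log_2$.

\subsection{Our contributions}

\paragraph*{Random embeddings}
A \emph{random embedding of $(V,d)$ into quasiultrametrics with distortion
$\alpha$} is a random quasiultrametric $d^*$ on $V$ such that, for all $u,v\in V$,
\[
d^*(u,v)\ge d(u,v)\ \text{ always},\qquad\text{and}\qquad
\E[d^*(u,v)]\le\alpha\,d(u,v).
\]
The main theorem of \cite{MSS} gives $\alpha=O(t\log^2n)$ when $G$ has treewidth
$t$, and $\alpha=O(t\sqrt{\log t}\log^2 n)$ in polynomial time
\cite[Corollary~18]{MSS}. We reprove both statements, with $\log n$ in place of
$\log^2 n$ (Theorems~\ref{thm:main} and~\ref{thm:algo}). For fixed $t$ this is
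the right order (Proposition~\ref{prop:lower}).

The idea is to give the edges random weights so that the expected weight of an
edge is at most $O(t\log n)$ times its length, and yet every path from $u$ to
$v$ has a \emph{single} edge of weight at least $d(u,v)/8$. Rounding to powers
of two achieves both. Unbiased rounding preserves the increments of a function
in expectation, and a sequence that climbs from $0$ through powers of two must
make half of its climb in one step.

\paragraph*{Random quasipartitions}
The proof in \cite{MSS} has three stages. The first constructs, for each scale
$r$, a random transitive relation, or \emph{quasipartition}, by cutting along
balls around separator vertices (Theorem~8 there). The second, following Bartal
\cite{Bartal}, repeats the construction with short edges set to length zero, so
that each pair is at risk on only $O(\log n)$ scales above its distance
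(Lemma~15). The third assembles the quasipartitions of all scales into one
quasiultrametric and sums their contributions (Theorem~16). An and Filtser
\cite{AF} recently refined the analysis of the same quasipartitions and proved
that the integrality gap of the Directed Non-Bipartite Sparsest-Cut LP is
$O(t\log n)$. Their theorem is stated for that gap, but the saving of a
logarithm in this setting is due to them, and their analysis may well extend to
quasiultrametrics. Quasipartitions also underlie the results for treewidth two
and bounded pathwidth \cite{SSS} and for planar digraphs \cite{KS}.

Our contribution is a proof that does without this intermediate object. One
formula for the edge weights, and two short lemmas about it, replace the three
stages. The quasipartitions of \cite{MSS} then become a corollary.

The ingredients have precedents. From \cite{MSS} we keep the recursion on
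separators and the use of distances to and from separator vertices; our rounded
distances jump at the boundaries of in-balls and out-balls, like those cut
there. Proposition~\ref{prop:hubs} is a form of the classical bound on the
height of elimination trees \cite{RS,BGHK}. Randomly shifted geometric
thresholds are a standard device, used for instance in \cite{GK,FRT}. The
bottleneck distance is the directed single-linkage quasiultrametric of
\cite{CMRS}.

\paragraph*{Applications to cut problems on directed graphs}
Deleting the edges whose weight exceeds a threshold rounds the LP relaxations of
Directed Non-Bipartite Sparsest-Cut and Directed Multicut with a loss of
$O(t\log n)$. This recovers the approximation algorithms of \cite{MSS} and the
gap bound of \cite{AF}.

\section{Quasiultrametrics for graphs of small treewidth}\label{sec:main}

This section contains the whole proof of the main theorem.

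\begin{theorem}\label{thm:main}
If $G$ has treewidth $t$ and positive edge lengths, then $(V,d)$ has a random
embedding into quasiultrametrics with distortion $16(t+1)\log n$.
\end{theorem}

Put $h=(t+1)\log n$. Treewidth enters only through the following standard fact.

\begin{proposition}\label{prop:hubs}
There are sets $H(y)\subseteq V$, $y\in V$, each of size at most $h$, such that
every path $P$ with at least one edge has a vertex $x$ that belongs to $H(y)$
for all $y\in P$.
\end{proposition}

\begin{proof}
We use induction on $n$, taking the empty set when $n=1$. Root a tree
decomposition of width at most $t$, and let $K$ be the bag of a lowest node
whose subtree covers more than $n/2$ vertices. A component of $G-K$ is either
covered by the subtree of one child or disjoint from the bags of the node's
subtree, so it has at most $n/2$ vertices. Apply induction to each component,
add $K$ to all the resulting sets, and put $H(y)=K$ for $y\in K$. The sizes are
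at most $(t+1)+(t+1)\log(n/2)=h$, and every path either meets $K$ or stays in
one component.
\end{proof}

We round all distances using one random number $\theta$, uniform in $[1,2)$. Set
$\varphi(0)=0$, and for $s=\sigma2^i$ with $\sigma\in[1,2)$ and
$i\in\mathbb{Z}$ set
\[
\varphi(s)=\begin{cases}2^{i+1}&\text{if }\theta<\sigma,\\
2^i&\text{otherwise.}\end{cases}
\]
Then $\varphi$ is nondecreasing, $\varphi(s)\ge s/2$, and
$\E[\varphi(s)]=2^i+(\sigma-1)2^i=s$. Define the \emph{jump} from $a$ to $b$ by
$J(a,b)=\varphi(b)-\varphi(a)$ if $a<b$, and $J(a,b)=0$ otherwise. Jumps are
nonnegative.

\begin{algorithm}[htbp]
\caption{Random quasiultrametric for a graph of treewidth $t$}\label{alg}
\begin{description}
\item{Step 1.} Take the sets $H(y)$ of Proposition~\ref{prop:hubs}, and draw
$\theta$.
\item{Step 2.} Give each edge $(y,z)$ the weight
\[
w(y,z)=\sum_{x\in H(y)}\Big[J\big(d(x,y),d(x,z)\big)+J\big(d(z,x),d(y,x)\big)\Big].
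\]
\item{Step 3.} Output $d^*$, where $d^*(u,u)=0$ and, for $u\ne v$,
\[
d^*(u,v)=8\min_{P}\,\max_{e\in P}\,w(e).
\]
The minimum is over the paths from $u$ to $v$, and is $\infty$ if there are none.
\end{description}
\end{algorithm}

The next two lemmas hold for all nonnegative edge lengths.

\begin{lemma}\label{lem:light}
Every edge $e$ satisfies $\E[w(e)]\le2h\,\ell(e)$.
\end{lemma}

\begin{proof}
The weight $w(e)$ is a sum of at most $2h$ jumps $J(a,b)$, each with
$b\le a+\ell(e)$ by the triangle inequality. If $a\ge b$, the jump is $0$. If
$a<b$, then both numbers are finite, so the jump is well defined, and its
expectation is $b-a\le\ell(e)$.
\end{proof}

\begin{lemma}\label{lem:heavy}
For every $\theta$ and all $u\ne v$, each path $P$ from $u$ to $v$ has an edge
of weight at least $d(u,v)/8$.
\end{lemma}

\begin{proof}
We may assume $d(u,v)>0$. Let $x\in P$ be given by Proposition~\ref{prop:hubs}.
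At least one of $d(x,v)$ and $d(u,x)$ is at least $d(u,v)/2$.

Suppose that $d(x,v)$ is, and follow $P$ from $x$ to $v$. The values
$\varphi(d(x,\cdot))$ are zero or powers of two. They start at $0$ and end at
$M=\varphi(d(x,v))\ge d(u,v)/4$. The first edge $(y,z)$ that brings the value to
$M$ or more therefore starts from a value of at most $M/2$. Since $x\in H(y)$,
\[
w(y,z)\ge J\big(d(x,y),d(x,z)\big)\ge M/2\ge d(u,v)/8 .
\]
In the other case, follow $P$ backwards from $x$ to $u$, and apply the same
argument to the values $\varphi(d(\cdot,x))$ and the second jump in Step~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:heavy} gives $d^*\ge d$, and hence (C1). The union of a path from
$u$ to $y$ and a path from $y$ to $v$ contains a path from $u$ to $v$, which
gives (C2*). Finally, if $d(u,v)<\infty$ and $P$ is a shortest path from $u$ to
$v$, then by Lemma~\ref{lem:light},
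\[
\E[d^*(u,v)]\le8\sum_{e\in P}\E[w(e)]\le16h\,d(u,v).\qedhere
\]
\end{proof}

The construction is efficient. When no tree decomposition is supplied we use, as
does \cite{MSS}, the work of Feige, Hajiaghayi and Lee \cite{FHL}: given a graph
of treewidth $t$, a tree decomposition of width $O(t\sqrt{\log(t+1)})$ can be
found in polynomial time.

\begin{theorem}\label{thm:algo}
Given $G$ with rational lengths and a tree decomposition of width $t$, all
outcomes of Algorithm~\ref{alg} and their probabilities can be listed in
polynomial time. Given only $G$, of treewidth $t$, a random embedding with
distortion $O(t\sqrt{\log(t+1)}\log n)$ can be listed in polynomial time.
\end{theorem}

\begin{proof}
The proof of Proposition~\ref{prop:hubs} is a polynomial-time procedure, since a
tree decomposition restricts to each component. The function $\varphi$ is
evaluated only at distances of $G$, so $\theta$ is compared with fewer than
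$n^2$ numbers $\sigma$. These split $[1,2)$ into at most $n^2$ intervals. On
each interval $w$ is constant, and the length of the interval is its
probability. Step~3 is the Floyd--Warshall algorithm with $\max$ in place of
addition. For the second claim, start from the decomposition of \cite{FHL}.
\end{proof}

\section{Quasipartitions and convex combinations of 0-1 quasimetrics}

Let $G$ and $d^*$ be as in Theorem~\ref{thm:main}, and keep $h=(t+1)\log n$.

\subsection{Upper bounds}

Thresholding $d^*$ gives the other treewidth results of \cite{MSS}. A
\emph{quasipartition} is a reflexive and transitive relation $R$ on $V$. It is
\emph{$r$-bounded} if $d(u,v)\le r$ for all $(u,v)\in R$. A random $r$-bounded
quasipartition is \emph{$\beta$-Lipschitz} if
$\Pr[(u,v)\notin R]\le\beta\,d(u,v)/r$ for all $u,v$.

\begin{corollary}\label{cor:partition}
For every $r>0$ there is a $16h$-Lipschitz, $r$-bounded random quasipartition of
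$(V,d)$.
\end{corollary}

\begin{proof}
As in \cite[Theorem~20]{MSS}, take $R=\{(u,v):d^*(u,v)\le r\}$. It is a
quasipartition by (C1) and (C2*), it is $r$-bounded because $d\le d^*$, and it
is $16h$-Lipschitz by Markov's inequality.
\end{proof}

A \emph{0-1 quasimetric} is a function $V\times V\to\{0,1\}$ that vanishes on
the diagonal and satisfies (C2); it may vanish elsewhere too.

\begin{corollary}\label{cor:01}
If all distances are finite, then some positive multiple $\bar d$ of a convex
combination of 0-1 quasimetrics satisfies $d\le\bar d\le16h\,d$.
\end{corollary}

\begin{proof}
Take $\bar d=\E[d^*]$. An outcome $d^*$ with values $0=r_0<r_1<\dots<r_m$ equals
$\sum_{j=0}^{m-1}(r_{j+1}-r_j)\mathbf{1}[d^*>r_j]$, and each of these indicators
is a 0-1 quasimetric by (C2*).
\end{proof}

By Theorem~\ref{thm:algo}, both objects can be computed in polynomial time, with
an extra factor $O(\sqrt{\log(t+1)})$ if no tree decomposition of width $t$ is
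given.

\subsection{Lower bounds}

Some polynomial dependence on $t$ is unavoidable \cite[Corollary~23]{MSS}. The
usual counting argument for ultrametrics shows that the factor $\log n$ is
needed already for $t=1$.

\begin{proposition}\label{prop:lower}
Let $G$ be the path on $1,\dots,n$ with edges of length $1$ in both directions.
Every random embedding of $(V,d)$ into quasiultrametrics has distortion at least
$\ln n-1$.
\end{proposition}

\begin{proof}
Put $m=n-1$ and let $d^*\ge d$ be a quasiultrametric. By (C2*), any $r$
consecutive forward edges include one with $d^*(i,i+1)\ge r$. So at least
$\lfloor m/r\rfloor$ forward edges have this property, and
\[
\sum_{i=1}^m d^*(i,i+1)\ge\sum_{r=1}^m\lfloor m/r\rfloor\ge m(\ln n-1).
\]
Taking expectations gives the claim.
\end{proof}

\section{Applications to directed cut problems}

Let $G$ have treewidth $t$, capacities $c(e)\ge0$, and terminal pairs
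$(s_i,t_i)$ with $s_i\ne t_i$ and $t_i$ reachable from $s_i$. A set
$S\subseteq E$ \emph{separates} pair $i$ if it meets every path from $s_i$ to
$t_i$. Both LP relaxations below minimize $\sum_e c(e)\ell(e)$ over lengths
$\ell\ge0$. Let $\LP$ be the optimal value, and run Steps~1 and~2 on optimal
lengths. By Lemma~\ref{lem:light}, one of the at most $n^2$ outcomes satisfies
\begin{equation}\label{eq:cost}
8\sum_e c(e)w(e)\le16h\cdot\LP ,
\end{equation}
and we fix such a $w$.

\paragraph*{Directed Non-Bipartite Sparsest-Cut}
Here pair $i$ has a demand $\dem(i)>0$, and we minimize $c(S)/\dem(S)$, where
$\dem(S)$ is the total demand of the pairs that $S$ separates. The LP constraint
is $\sum_i\dem(i)\,d(s_i,t_i)\ge1$.

\begin{corollary}[cf.\ {\cite[Theorem~2]{AF}}]\label{cor:sparsest}
The integrality gap of this LP is at most $16(t+1)\log n$.
\end{corollary}

\begin{proof}
For $r\ge0$ let $S_r=\{e:8w(e)>r\}$. By Lemma~\ref{lem:heavy}, $S_r$ separates
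pair $i$ whenever $r<d(s_i,t_i)$, so $\int_0^\infty\dem(S_r)\,dr\ge1$. By
\eqref{eq:cost}, $\int_0^\infty c(S_r)\,dr\le16h\cdot\LP$. Hence some $S_r$ with
$\dem(S_r)>0$ has $c(S_r)/\dem(S_r)\le16h\cdot\LP$.
\end{proof}

\paragraph*{Directed Multicut}
Here we minimize $c(S)$ over the sets $S$ that separate all pairs. The LP
constraints are $d(s_i,t_i)\ge1$ for all $i$. The following bound can also be
read off from \cite[Theorem~8]{MSS}.

\begin{corollary}\label{cor:multicut}
The integrality gap of this LP is at most $16(t+1)\log n$.
\end{corollary}

\begin{proof}
The set $\{e:8w(e)\ge1\}$ separates all pairs by Lemma~\ref{lem:heavy}, and its
capacity is at most $16h\cdot\LP$ by \eqref{eq:cost}.
\end{proof}

Each proof examines at most $|E|$ nonempty edge sets. Both problems therefore
have polynomial-time approximation algorithms with ratio $O(t\log n)$ when a
tree decomposition of width $t$ is given, and with ratio
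$O(t\sqrt{\log(t+1)}\log n)$ otherwise.

\end{document}
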